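\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Infinitely many solutions and a Weyl law for the\\ Brezis--Nirenberg problem for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(-\Delta)^s_pu=\lambda|u|^{p-2}u+|u|^{p^*-2}u$ on a bounded Lipschitz domain of $\R^N$, where $p^*=Np/(N-sp)$. Perera, Squassina and Yang found solutions that bifurcate from a variational eigenvalue $\lambda_j$, for $\lambda$ in a short interval to the left of $\lambda_j$. We show that such solutions exist for every $\lambda\in(0,\lambda_j)$, and are distinct for distinct $j$, provided $N>sp(1+\max\{p,\sqrt2\})$. If $p\ge\sqrt2$ or $N\ge4$, this condition is $N>sp(p+1)$. In particular, there are infinitely many solutions for every $\lambda>0$. The energy of the $j$-th solution is asymptotic to $\alpha j$, where $\alpha>0$ depends neither on the domain nor on $\lambda$. With an additional lower-order term of sufficiently high growth, there are infinitely many solutions in every dimension $N>sp$.
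\end{abstract}

\section{Introduction}

Let $1<p<\infty$, $0<s<1$, $N>sp$ and $p^*=Np/(N-sp)$. Let $\Omega\subset\R^N$ be a bounded domain with Lipschitz boundary. We consider
\begin{equation}\label{P}
(-\Delta)_p^su=\lambda|u|^{p-2}u+|u|^{p^*-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega .
\end{equation}
Write $|\cdot|_t$ for the $L^t$ norm, and let $X=\{u\in W^{s,p}(\R^N):u=0\text{ a.e. outside }\Omega\}$, with norm given by
\[
[u]^p=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy .
\]
Solutions of \eqref{P} are the critical points in $X$ of $I(u)=\frac1p[u]^p-\frac\lambda p|u|_p^p-\frac1{p^*}|u|_{p^*}^{p^*}$. Put
\[
S=\inf_{u\in X\setminus\{0\}}\frac{[u]^p}{|u|_{p^*}^p},\qquad c_*=\frac sNS^{N/sp}.
\]
Let $\ind$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}, normalized so that the unit sphere of $\R^m$ has index $m$. The numbers
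\[
\lambda_j=\inf\Big\{\sup_{u\in A}|u|_p^{-p}:\ A\subset\{u\in X:[u]=1\}\text{ symmetric},\ \ind A\ge j\Big\}
\]
are eigenvalues of $(-\Delta)^s_p$, and $0<\lambda_1<\lambda_2\le\dots\to\infty$ (see \cite{PSY}).

\subsection{Known results}

Perera, Squassina and Yang \cite[Theorem 1.1]{PSY} proved the following. Suppose that $\lambda_{k+1}=\dots=\lambda_{k+m}$ is the first term of this sequence above $\lambda$, and that
\begin{equation}\label{window}
\lambda>\lambda_{k+1}-S|\Omega|^{-sp/N}.
\end{equation}
Then \eqref{P} has $m$ pairs of nontrivial solutions, which tend to $0$ as $\lambda\nearrow\lambda_{k+1}$.

Without \eqref{window}, Mosconi, Perera, Squassina and Yang \cite{MPSY} obtained one pair of nontrivial solutions for $\lambda>0$ in each of these cases:
\begin{itemize}
\item $N=sp^2$ and $\lambda<\lambda_1$;
\item $N>sp^2$ and $\lambda$ is none of the $\lambda_j$;
\item $N^2/(N+s)>sp^2$;
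\item $(N^3+s^3p^3)/(N(N+s))>sp^2$ and $\partial\Omega\in C^{1,1}$.
\end{itemize}
Both papers work below the level $c_*$, where the Palais--Smale condition holds. To my knowledge these are the best existence and multiplicity results for \eqref{P} on general domains when $p\neq2$. In particular, infinitely many solutions were not known in that setting for any $\lambda$.

More is known for other operators on smooth domains. There are infinitely many solutions for all $\lambda>0$ for the Laplacian if $N\ge7$ (Devillanova and Solimini \cite{DS}), and for the $p$-Laplacian if $N>p^2+p$ (Cao, Peng and Yan \cite{CPY}). The same holds for the spectral fractional Laplacian if $N>6s$ (Yan, Yang and Yu \cite{YYY}; see also \cite{CS,LST}). Bhakta, Biswas and Das \cite{BBD} recently treated $-\Delta+(-\Delta)^s$ with a superlinear perturbation. These nonlocal results rest on the Caffarelli--Silvestre extension, which is a tool for $p=2$.

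\subsection{New results}

For $u\in X\setminus\{0\}$ put $J(u)=\max_{t\ge0}I(tu)$, and define
\begin{equation}\label{cj}
c_j=\inf\Big\{\max_AJ:\ A\subset X\setminus\{0\}\text{ compact and symmetric},\ \ind A\ge j\Big\}.
\end{equation}

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{dim}
N>sp\,\big(1+\max\{p,\sqrt2\}\big).
\end{equation}
For every $\lambda>0$, problem \eqref{P} has infinitely many solutions. More precisely, it has distinct pairs of solutions $\pm u_j^\lambda$, one for each $j$ with $\lambda_j>\lambda$, such that $I(u_j^\lambda)=c_j$. They have the following properties.
\begin{enumerate}
\item[(i)] $c_*(1-\lambda/\lambda_j)^{N/sp}\le I(u^\lambda_j)\le\frac sN|\Omega|(\lambda_j-\lambda)^{N/sp}$, and $u_j^\lambda\to0$ in $X$ as $\lambda\nearrow\lambda_j$.
\item[(ii)] $I(u_j^\lambda)/j\to\alpha$ as $j\to\infty$, where $\alpha$ depends only on $N,s,p$ and $0<\alpha\le 2c_*/(N+1)$.
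\end{enumerate}
\end{theorem}

Thus, under \eqref{dim}, the restriction \eqref{window} is replaced by $\lambda>0$, and every eigenvalue $\lambda_j$ above $\lambda$ contributes a pair of solutions. There is no nonresonance assumption. By (ii), the number of pairs with energy at most $E$ is at least $(\alpha^{-1}-o(1))E$ as $E\to\infty$.

If $p\ge\sqrt2$, or if $N\ge4$ and $p>1$ is arbitrary, then \eqref{dim} is equivalent to
\[
N>sp(p+1).
\]
Indeed, for $p<\sqrt2$ the right side of \eqref{dim} is less than $4$. This threshold is the fractional counterpart of those in \cite{DS,CPY}.

We prove a more general statement, which covers all $N>sp$. Let
\[
f(t)=\lambda|t|^{p-2}t+\mu|t|^{q-2}t+|t|^{p^*-2}t,\qquad F(t)=\int_0^tf,
\]
where $\lambda\in\R$, and either $\mu>0$ and $p<q<p^*$, or $\mu=0$ and (by convention) $q=p$. From now on
\[
I(u)=\frac1p[u]^p-\int F(u),\qquad \K_c=\{u\in X: I'(u)=0,\ I(u)=c\},
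\]
and $J$ and $c_j$ are defined from this $I$. Consider the condition
\begin{equation}\label{C}\tag{C}
\max\{\lambda,\mu\}>0\qquad\text{and}\qquad p^*-q<\beta:=\min\Big\{1,\frac{p(N+sp)}{2N}\Big\}.
\end{equation}
We have $p^*-p=sp^2/(N-sp)$. This is less than $1$ exactly when $N>sp(p+1)$, and less than $p(N+sp)/(2N)$ exactly when $N>(1+\sqrt2)sp$. So for $\mu=0$, condition \eqref{C} says that $\lambda>0$ and \eqref{dim} holds.

\begin{theorem}\label{general}
Let $N>sp$, and let $f$ be as above.
\begin{enumerate}
\item[(a)] If $\lambda_j>\lambda$, then $0<c_j\le\frac sN|\Omega|(\lambda_j-\lambda)^{N/sp}$. If also $\mu=0$, then $c_j\ge c_*(1-\lambda_+/\lambda_j)^{N/sp}$.
\item[(b)] Let $\lambda_j>\lambda$, and assume either \eqref{C} or $c_j<c_*$. Then $\K_{c_j}\ne\emptyset$. If $c_j=c_{j+1}$, then $\K_{c_j}$ is infinite.
\item[(c)] $c_j/j\to\alpha$, where $\alpha=\alpha(N,s,p)$ satisfies $0<\alpha\le2c_*/(N+1)$.
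\end{enumerate}
\end{theorem}

By (a), condition \eqref{window} implies $c_{k+m}<c_*$. So Theorem \ref{general} contains \cite[Theorem 1.1]{PSY} in every dimension. It also gives infinitely many solutions for all $N>sp$ and $\lambda\in\R$ when $\mu>0$ and $\max\{p,p^*-\beta\}<q<p^*$.

We do not obtain infinitely many solutions of \eqref{P} itself when \eqref{dim} fails. The number $\sqrt2$ comes from our bound for the nonlocal interaction between distant points. I do not know whether it can be removed when $N\le3$.

\subsection{Method}

We follow the outline of Devillanova and Solimini \cite{DS}: find the slowest concentration scale, and contradict a local Pohozaev inequality on a ball whose boundary lies in a region of small energy. Two obstacles arise here. There is no extension problem with which to localize. Also, even the global Pohozaev identity on bounded domains was proved only recently, by Ortega \cite{Or}, and only for $s>\frac12-\frac1p$, $C^2$ domains and locally Lipschitz nonlinearities.

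Three devices get around these obstacles.
\begin{enumerate}
\item Instead of lowering the critical exponent, we add a small term $-\delta\Delta_pu$. It restores compactness, justifies domain variations, and has the right sign in the Pohozaev inequality.
\item A three-term recursion over dyadic level sets replaces the bubble decomposition and the potential estimates.
\item We localize the Pohozaev inequality directly in the double integral, using an exact cancellation in its long-range part.
\end{enumerate}
No regularity theory for $(-\Delta)^s_p$ is used. Part (c) is in the spirit of the Weyl laws for other nonlinear spectra \cite{LMN,Ma,We}.

\section{Preliminaries}

We write
\[
Du=u(x)-u(y),\qquad d\nu=|x-y|^{-N-sp}\,dx\,dy,\qquad \phi(t)=|t|^{p-2}t.
\]
All functions on $\Omega$ are extended by zero. We use the fractional Sobolev inequalities and the compactness of $X\subset L^t$ for $1\le t<p^*$ \cite{DPV}, and the density of $C_c^\infty(\Omega)$ in $X$ \cite{FSV}. For $a,b>0$,
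\begin{equation}\label{max}
\max_{t\ge0}\Big(\frac{at^p}p-\frac{bt^{p^*}}{p^*}\Big)=\frac sN\,a^{N/sp}\,b^{-(N-sp)/sp}.
\end{equation}

Since $\Omega$ is bounded and Lipschitz, there are $r_0,\kappa\in(0,1)$ such that for every $x_0\in\R^N$ there is a unit vector $e$ with
\begin{equation}\label{cone}
x+t(e+\xi)\in\Omega\qquad\text{whenever } x\in\Omega\cap B_{r_0}(x_0),\ 0\le t\le r_0,\ |\xi|\le\kappa .
\end{equation}

The index has the following properties (\cite{FR}; see \cite[Proposition 2.1]{PSY}). It vanishes exactly on the empty set. It does not decrease under odd continuous maps. It is subadditive on closed sets. Finally, it has the \emph{piercing property}: if $A,Y_0,Y_1$ are compact symmetric sets not containing $0$, and $\varphi:A\times[t_0,t_1]\to Y_0\cup Y_1$ is continuous and odd in the first variable, with $\varphi(A,t_0)\subset Y_0$ and $\varphi(A,t_1)\subset Y_1$, then $\ind(Y_0\cap Y_1)\ge\ind A$.

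Let $W=W_0^{1,p}(\Omega)$. From $|v(\cdot+z)-v|_p\le\min\{|z||\nabla v|_p,2|v|_p\}$ we get
\begin{equation}\label{interp}
[v]\le C|\nabla v|_p^s\,|v|_p^{1-s}.
\end{equation}
Hence $W$ embeds compactly in $X$ and in $L^{p^*}$. For $0<\delta\le1$ and $u,v\in W$ put
\begin{gather*}
\|u\|_\delta^p=[u]^p+\delta|\nabla u|_p^p,\qquad I_\delta(u)=\frac1p\|u\|_\delta^p-\int F(u),\\
\E_\delta(u,v)=\iint\phi(Du)Dv\,d\nu+\delta\int|\nabla u|^{p-2}\nabla u\cdot\nabla v .
\end{gather*}
Then $I_\delta\in C^1(W)$ and $I_\delta'(u)v=\E_\delta(u,v)-\int f(u)v$. We write $\|I'_\delta(u)\|_*$ for the norm dual to $\|\cdot\|_\delta$. We have
\begin{equation}\label{AR}
I_\delta(u)-\frac1pI_\delta'(u)u\ge\frac sN|u|_{p^*}^{p^*},
\end{equation}
and the same holds for $I$ on $X$.

If $I_\delta(u)\le E$ and $\|I'_\delta(u)\|_*\le1$, then \eqref{AR} gives $\|u\|_\delta^p=pI_\delta(u)+p\int F(u)\le C(1+\|u\|_\delta)$. Thus
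\begin{equation}\label{bounded}
I_\delta(u)\le E,\quad\|I_\delta'(u)\|_*\le1\quad\Longrightarrow\quad\|u\|_\delta\le M(E),
\end{equation}
with $M(E)$ independent of $\delta$.

For fixed $\delta>0$, the functional $I_\delta$ satisfies the Palais--Smale condition at every level. Indeed, a subsequence of a Palais--Smale sequence $(u_n)$ converges weakly in $W$ and strongly in $L^{p^*}$ to some $u$. So $\E_\delta(u_n,u_n-u)\to0$. Convexity gives $\limsup\|u_n\|_\delta\le\|u\|_\delta$, and uniform convexity gives $u_n\to u$ in $W$.

\section{A bound independent of $\delta$}

\begin{theorem}\label{apriori}
Assume \eqref{C}. For every $M$ there is $C$ such that, for all $\delta\in(0,1]$, every critical point $u$ of $I_\delta$ with $\|u\|_\delta\le M$ satisfies $|u|_\infty\le C$.
\end{theorem}

By \eqref{C}, there are constants $c,C>0$ with
\begin{equation}\label{gain}
p^*F(t)-tf(t)\ge c|t|^q-C\qquad(t\in\R).
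\end{equation}
Put $\tau=\max\{p-1,p/2\}$. Fix $\gamma$, then $\theta$, then $L$, such that
\begin{equation}\label{param}
p^*-q<\gamma<\beta,\qquad 0<p\theta<\gamma-(p^*-q),\qquad L>\max\Big\{\frac{p^*N}{sp},\frac{p^*}{p\theta}\Big\}.
\end{equation}
The number $p(1-\tau/p^*)$ exceeds $1$ if $\tau=p-1$, and equals $p(N+sp)/(2N)$ if $\tau=p/2$. In both cases it exceeds $\gamma$, that is,
\begin{equation}\label{tau}
\tau-p^*+\gamma p^*/p<0 .
\end{equation}

\subsection{Level sets}

For a critical point $u$ of $I_\delta$ and $j\ge0$, define
\[
b_j=b_j(u)=2^j\int_{\{|u|>2^j\}}|u|^{p^*-1}.
\]
Then $\sum_jb_j\le2|u|_{p^*}^{p^*}$.

\begin{lemma}\label{levels}
There are $C,\eta>0$, independent of $u$ and $\delta$, with the following properties.
\begin{enumerate}
\item[(a)] $|\{|u|>2^j\}|\le C2^{-jp^*}b_{j-1}^{p^*/p}$ for $j\ge1$.
\item[(b)] If $b_j\le\eta$ for $m\le j\le m'$, then $b_j\le\eta\,(2^{-L(j-m)}+2^{-\gamma(m'-j)})$ for these $j$.
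\item[(c)] If $b_j\le\eta$ for all $j\ge m$, then $|u|_\infty\le C_m$, with $C_m$ independent of $u$ and $\delta$. In particular, every critical point of $I_\delta$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T:\R\to\R$ is nondecreasing and $1$-Lipschitz with $T(0)=0$, then
\begin{equation}\label{trunc}
S|T(u)|_{p^*}^p\le\E_\delta(u,T(u))=\int f(u)T(u).
\end{equation}
Take $T(t)=\sgn(t)\min\{(|t|-2^{j-1})_+,2^{j-1}\}$. Since $|f(t)|\le C|t|^{p^*-1}$ for $|t|\ge1$, the right side is at most $Cb_{j-1}$. Also $|T(u)|=2^{j-1}$ on $\{|u|>2^j\}$. This proves (a).

(b) By (a), for $j\ge1$,
\[
b_j-\tfrac12b_{j+1}=2^j\int_{\{2^j<|u|\le2^{j+1}\}}|u|^{p^*-1}\le C_0b_{j-1}^{p^*/p}.
\]
Since $\gamma<1$, we can choose $\eta$ so small that $\sigma=C_0\eta^{p^*/p-1}$ satisfies
\[
2^{-L-1}+2^L\sigma\le1,\qquad 2^{\gamma-1}+\sigma\le1 .
\]
In particular $\sigma<1/2$. Let $w_j$ be the claimed upper bound. For $m<j<m'$ we have
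\[
b_j\le\tfrac12b_{j+1}+\sigma b_{j-1},\qquad w_j\ge\tfrac12w_{j+1}+\sigma w_{j-1}.
\]
Also $b_j\le w_j$ for $j=m,m'$. A positive maximum $d$ of $b_j-w_j$ would therefore satisfy $d\le(\frac12+\sigma)d$, which is impossible.

(c) Let $m'\to\infty$ in (b) and use (a). This gives $|\{|u|>2^j\}|\le C_m2^{-Lj}$. By the choice of $L$, we obtain a bound for $u$ in $L^{p^*N/sp}$, and hence a bound for $f(u)$ in $L^t$ for some $t>N/sp$.

Let $a(k)=|\{|u|>k\}|$. Apply \eqref{trunc} with $T(u)=\sgn(u)(|u|-k)_+$ and use H\"older's inequality. For $k'>k>0$ we get
\[
a(k')\le C_m(k'-k)^{-p^*}a(k)^{\vartheta},\qquad\vartheta=\frac{p^*(1-1/t)-1}{p-1}>1 .
\]
Stampacchia's iteration lemma now bounds $|u|_\infty$. The last assertion holds because $b_j\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

Suppose that $u_n$ is a critical point of $I_{\delta_n}$, with $\|u_n\|_{\delta_n}\le M$ and $|u_n|_\infty\to\infty$. Pass to a subsequence along which $b_j(u_n)$ converges for every $j$. The limits are summable by Fatou's lemma. So there is $m$ such that $\lim_nb_j(u_n)<\eta$ for all $j\ge m$.

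Let $j_n$ be the first $j\ge m$ with $b_j(u_n)>\eta$. It exists for large $n$ by Lemma \ref{levels}(c), and $j_n\to\infty$ by the choice of $m$.

From now on $n$ is large and is dropped from the notation. Positive constants $c,C$ do not depend on $n$. Set
\[
H=2^{j_n},\qquad k=H^\theta,\qquad r=H^{-\gamma/(N-sp)},\qquad\omega=k^pr^{N-sp}=H^{p\theta-\gamma}.
\]
Then $H\to\infty$, $r\to0$, and $r^N+H^{-1}\le\omega\le1$. We shall prove that
\begin{equation}\label{goal}
H^{q-p^*}\le C\omega .
\end{equation}
This contradicts \eqref{param}.

\medskip\noindent\textbf{Step 1: low powers of $u$.}
For all $j\ge0$,
\[
b_j\le C\big(2^{-Lj}+(2^j/H)^\gamma\big).
\]
For $m\le j<j_n$ this is Lemma \ref{levels}(b), and for the other $j$ it follows from $b_j\le C$. By Lemma \ref{levels}(a), \eqref{tau} and \eqref{param},
\begin{align*}
\int_{\{|u|>k\}}|u|^\tau&\le C\sum_{2^j>k/2}2^{j(\tau-p^*)}\big(2^{-Lj}+(2^j/H)^\gamma\big)^{p^*/p}\\
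&\le Ck^{-L}+CH^{-\gamma p^*/p}\le Cr^N .
\end{align*}
Here we used $r^N=H^{-\gamma p^*/p}$. In particular,
\begin{equation}\label{meas}
|\{|u|>k\}|\le Ck^{-\tau}r^N .
\end{equation}
For $0<t\le\tau$ we have $|u|^t\le k^t+|u|^\tau\mathbf 1_{\{|u|>k\}}$. Hence, for all $x\in\R^N$ and $\rho\ge r$,
\begin{equation}\label{tail}
\int_{B_\rho(x)}|u|^t\le Ck^t\rho^N,\qquad
\int_{|y-x|\ge r}\frac{|u(y)|^t}{|x-y|^{N+sp}}\,dy\le Ck^tr^{-sp}\qquad(0<t\le\tau).
\end{equation}

\medskip\noindent\textbf{Step 2: a concentration point, and the size of $\delta$.}
Put $\eps=H^{-p^*/N}$. Then $\eps^{N-sp}=H^{-p}$, so $\eps/r\to0$. From $b_{j_n}>\eta$ and H\"older's inequality we get
\[
|\{|u|>H\}|\ge cH^{-p^*}=c\eps^N .
\]
The function $g=\min\{(2|u|/H-1)_+,1\}$ equals $1$ on $\{|u|>H\}$. It satisfies
\[
|g|_p^p\le|\{|u|>H/2\}|\le C\eps^N,\qquad\|g\|_\delta^p\le CH^{-p}=C\eps^{N-sp}.
\]
Tile $\R^N$ by cubes $Q$ of side $\eps$, and let $m_Q=|Q\cap\{|u|>H\}|$. The Sobolev inequality on each cube gives
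\[
\sum_Qm_Q^{p/p^*}\le C\sum_Q\Big(\iint_{Q\times Q}|Dg|^p\,d\nu+\eps^{-sp}\int_Qg^p\Big)\le C\eps^{N-sp}.
\]
So $c\eps^N\le\sum_Qm_Q\le C\eps^{N-sp}(\max_Qm_Q)^{sp/N}$, and some cube has $m_Q\ge c\eps^N$. Take its centre as the origin. Since $\eps/r\to0$,
\begin{equation}\label{conc}
\int_{B_r}|u|^q\ge cH^{q-p^*}.
\end{equation}
Next, the Sobolev inequality and \eqref{interp} give
\[
c\eps^{N-sp}\le[g]^p\le C(\eps^{N-sp}/\delta)^s\,\eps^{N(1-s)}.
\]
Thus $\delta\le C\eps^{p-sp}$, and therefore
\begin{equation}\label{delta}
\delta r^{-p}\le Cr^{-sp}.
\end{equation}

\medskip\noindent\textbf{Step 3: an annulus of small energy.}
For $R>0$ write $A_i=\{x:\big||x|-R\big|<ir\}$. We claim that there is $R\in[10r,Cr]$ such that
\begin{equation}\label{safe}
\iint_{A_3\times A_3}|Du|^p\,d\nu+\int_{A_3}\Big(\delta|\nabla u|^p+r^{-sp}|u|^p+|u|^{p^*}\Big)\le C\omega .
\end{equation}

Fix an integer $\ell$ with $\ell\theta\tau sp/N\ge1$, and put $i_0=2\ell+5$. Let $\eta_1>0$ be a constant depending only on $N,s,p$, to be chosen below. The annuli $A_{i_0}$ for $R=2i_0r,4i_0r,6i_0r,\dots$ are disjoint. So one of these radii satisfies $R\le Cr$ and $\int_{A_{i_0}}|u|^{p^*}\le\eta_1$. Fix this $R$.

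For $1\le i\le i_0-2$ choose a $(1/r)$-Lipschitz function $\psi=\psi_i$ with values in $[0,1]$, equal to $1$ on $A_i$ and to $0$ outside $A_{i+1}$. We test the equation with $\psi^pu$, as in the Caccioppoli inequality of \cite{DKP}. There is $c_p>0$, depending only on $p$, such that
\begin{equation}\label{near}
\phi(Du)D(\psi^pu)\ge c_p|D(\psi u)|^p-C|D\psi|^p\big(|u(x)|^p+|u(y)|^p\big).
\end{equation}
To see this, assume by symmetry that $\psi(x)\ge\psi(y)$. The left side is then at least
\[
\psi(x)^p|Du|^p-p\,\psi(x)^{p-1}|Du|^{p-1}|u(y)||D\psi|.
\]
Now use Young's inequality and $|D(\psi u)|\le\psi(x)|Du|+|u(y)||D\psi|$. In the same way,
\[
|\nabla u|^{p-2}\nabla u\cdot\nabla(\psi^pu)\ge c_p|\nabla(\psi u)|^p-C|\nabla\psi|^p|u|^p .
\]

We use \eqref{near} for $|x-y|<r$. In that range $D\psi\neq0$ forces $x,y\in A_{i+2}$. For $|x-y|\ge r$ we use instead
\begin{align*}
\phi(Du)D(\psi^pu)\ge c_p|D(\psi u)|^p&-C\psi(x)^p\big(|u(x)|^p+|u(x)||u(y)|^{p-1}\big)\\
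&-C\psi(y)^p\big(|u(y)|^p+|u(y)||u(x)|^{p-1}\big).
\end{align*}
Integrate these inequalities. Using \eqref{delta}, \eqref{tail} with $t=p-1$, and $tf(t)\le2|t|^{p^*}+C$, we get
\[
c_p\|\psi u\|_\delta^p\le2\int\psi^p|u|^{p^*}+Cr^N+Cr^{-sp}\int_{A_{i+2}}\big(|u|^p+k^{p-1}|u|\big).
\]
By the H\"older and Sobolev inequalities, the first term on the right is at most $2S^{-1}\eta_1^{sp/N}[\psi u]^p$. Choose $\eta_1$ so that $2S^{-1}\eta_1^{sp/N}\le c_p/2$. Since $k^{p-1}|u|\le k^p+|u|^p$, we obtain
\begin{equation}\label{cacc}
\|\psi_iu\|_\delta^p\le C\omega+Cr^{-sp}\int_{A_{i+2}}|u|^p .
\end{equation}

Put $y_i=(\int_{A_i}|u|^{p^*})^{p/p^*}$. Splitting at the level $k$ and using \eqref{meas} gives, for $i\le i_0$,
\begin{equation}\label{split}
r^{-sp}\int_{A_i}|u|^p\le C\omega+r^{-sp}|\{|u|>k\}|^{sp/N}y_i\le C\omega+Ck^{-\tau sp/N}y_i .
\end{equation}
Since $Sy_i\le\|\psi_iu\|_\delta^p$, it follows that $y_i\le C\omega+Ck^{-\tau sp/N}y_{i+2}$. Iterate this $\ell$ times, starting from $y_{i_0}\le C$. The result is
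\[
y_5\le C\omega+Ck^{-\ell\tau sp/N}\le C\omega+CH^{-1}\le C\omega .
\]
Now \eqref{split} with $i=5$ and \eqref{cacc} with $i=3$ give \eqref{safe}.

\medskip\noindent\textbf{Step 4: a Pohozaev inequality.}
Choose $\zeta\in C_c^\infty(B_{R+r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R-r}$ and $|\nabla\zeta|\le C/r$. Let $e$ be the vector in \eqref{cone} for $x_0=0$, and put
\[
V(x)=\zeta(x)\Big(x+\frac{R+r}\kappa\,e\Big).
\]
Its Jacobian matrix satisfies $|\nabla V|\le C$. For small $t>0$, the map $\Phi_t=\mathrm{id}+tV$ is a diffeomorphism of $\R^N$. Since $R+r<r_0$, property \eqref{cone} gives $\Phi_t(\Omega)\subset\Omega$. Hence $u_t=u\circ\Phi_t^{-1}\in W$. Convexity and the equation give
\begin{equation}\label{convex}
\|u_t\|_\delta^p-\|u\|_\delta^p\ge p\,\E_\delta(u,u_t-u)=p\int f(u)(u_t-u).
\end{equation}

Divide by $t$ and let $t\downarrow0$, with $n$ fixed. Since $u\in W^{1,p}(\R^N)$, we have $(u_t-u)/t\to-V\cdot\nabla u$ in $L^p$. By Lemma \ref{levels}(c), $u$ is bounded. So the right side tends to $-p\int V\cdot\nabla F(u)=p\int F(u)\dv V$. On the left side we change variables by $\Phi_t$ and differentiate. This gives
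\[
p\int F(u)\dv V\le\iint K|Du|^p\,d\nu+\delta\int\Big(|\nabla u|^p\dv V-p|\nabla u|^{p-2}\nabla u\cdot(\nabla V)\nabla u\Big),
\]
where
\[
K(x,y)=\dv V(x)+\dv V(y)-(N+sp)\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}
\]
is the deformation kernel of \cite{DFW,Or}. It is symmetric, and $|K|\le C$.

Subtract $N-sp$ times the equation tested with $\zeta u$. We obtain
\begin{equation}\label{poho}
\int\big(pF(u)\dv V-(N-sp)\zeta uf(u)\big)\le\iint G\,d\nu+\delta\int G_0,
\end{equation}
where
\begin{align*}
G&=K|Du|^p-(N-sp)\phi(Du)D(\zeta u),\\
G_0&=|\nabla u|^p\dv V-|\nabla u|^{p-2}\nabla u\cdot\big(p(\nabla V)\nabla u+(N-sp)\nabla(\zeta u)\big).
\end{align*}

\medskip\noindent\textbf{Step 5: the terms of \eqref{poho}.}

\emph{The left side.} On $B_{R-r}$ the integrand equals $(N-sp)(p^*F(u)-uf(u))$. On $A_1$ its absolute value is at most $C(1+|u|^{p^*})$. It vanishes outside $B_{R+r}$. By \eqref{gain}, \eqref{conc} and \eqref{safe}, the left side is at least $cH^{q-p^*}-C\omega$.

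\emph{The local term.} On $B_{R-r}$ we have $G_0=-p(1-s)|\nabla u|^p\le0$. On $A_1$ we have $|G_0|\le C(|\nabla u|^p+r^{-p}|u|^p)$. Outside $B_{R+r}$ we have $G_0=0$. By \eqref{delta} and \eqref{safe}, $\delta\int G_0\le C\omega$.

\emph{The range $|x-y|<r$.} If $x\notin A_2$, then $\zeta$ is constant on $B_r(x)$, and
\begin{equation}\label{affine}
V(y)-V(x)=\zeta(x)(y-x)\qquad\text{for }|y-x|\le r .
\end{equation}
For such $x$ and $y\in B_r(x)$ we have $K=(N-sp)\zeta(x)$, so $G=0$. If $x\in A_2$, then $y\in A_3$, and
\[
|G|\le C|Du|^p+C|u(x)|^p\,|x-y|^p/r^p .
\]
By \eqref{safe}, this range contributes at most $C\omega$ to $\iint G\,d\nu$.

\emph{The range $|x-y|\ge r$.} Put $\widetilde K(x,y)=K(x,y)-(N-sp)\zeta(x)$. This kernel is bounded by $C$, and it vanishes unless $x$ or $y$ lies in $B_{R+r}$. By symmetry,
\[
\iint_{|x-y|\ge r}G\,d\nu=2\iint_{|x-y|\ge r}\widetilde K(x,y)\,\phi(Du)\,u(x)\,d\nu .
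\]
For $a,b\in\R$,
\[
\big|\phi(a-b)a-|a|^p\big|\le C\max\{|a|,|b|\}^{p-1}\min\{|a|,|b|\}\le C\big(|a|^\tau|b|^{p-\tau}+|a|^{p-\tau}|b|^\tau\big).
\]
The first inequality follows from the mean value theorem if $|b|\le|a|/2$, and from the triangle inequality otherwise. The second holds because $\tau\ge p-1$.

Since $0<p-\tau\le\tau$, the estimates \eqref{tail} apply to both exponents $\tau$ and $p-\tau$. Use the first estimate in the variable that lies in $B_{R+r}$, and the second in the other variable. This gives
\[
\iint_{|x-y|\ge r}G\,d\nu\le2\int|u(x)|^ph(x)\,dx+C\omega,\qquad h(x)=\int_{|y-x|\ge r}\frac{\widetilde K(x,y)}{|x-y|^{N+sp}}\,dy .
\]
Clearly $|h|\le Cr^{-sp}$. Moreover, $h$ vanishes outside $A_2$. Indeed, for $x\notin A_2$ we have $\dv V(x)=N\zeta(x)$, so
\[
\frac{\widetilde K(x,y)}{|x-y|^{N+sp}}=\dv_y\frac{V(y)-V(x)}{|x-y|^{N+sp}}+\frac{sp\,\zeta(x)}{|x-y|^{N+sp}} .
\]
By the divergence theorem and \eqref{affine}, the first term integrates to $-\zeta(x)|\mathbb S^{N-1}|r^{-sp}$. There is no contribution from infinity, because $V$ is bounded. The second term integrates to $\zeta(x)|\mathbb S^{N-1}|r^{-sp}$. So $h(x)=0$. By \eqref{safe}, we conclude that $\int|u|^ph\le C\omega$.

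Inserting these four estimates in \eqref{poho} proves \eqref{goal}, and hence Theorem \ref{apriori}. \qed

\section{The minimax levels are critical values}

\begin{proof}[Proof of Theorem \ref{general}(a)]
Choose $l\ge j$ with $\lambda_j=\lambda_l<\lambda_{l+1}$. By \cite[Proposition 3.5]{PSY}, there is a compact symmetric set $A\subset\{[u]=1\}$ of index $l$ on which $[u]^p\le\lambda_l|u|_p^p$. On the rays through $A$, H\"older's inequality gives
\[
I(v)\le\frac1p(\lambda_j-\lambda)|\Omega|^{sp/N}|v|_{p^*}^p-\frac1{p^*}|v|_{p^*}^{p^*}.
\]
The upper bound now follows from \eqref{max}.

By the definition of $\lambda_j$, every set admissible in \eqref{cj} contains a point $u$ with $[u]^p\ge\lambda_j|u|_p^p$. On the ray through $u$,
\[
I(v)\ge\frac1p\Big(1-\frac{\lambda_+}{\lambda_j}\Big)[v]^p-C\mu[v]^q-\frac1{p^*}S^{-p^*/p}[v]^{p^*}.
\]
Hence $c_j>0$. For $\mu=0$ the stated lower bound follows from \eqref{max}.
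\end{proof}

For $u\in W\setminus\{0\}$, the function $t^{1-p}\frac d{dt}I_\delta(tu)$ is strictly decreasing in $t>0$ and tends to $-\infty$. So there is $t_u\ge0$ such that
\begin{equation}\label{ray}
t\mapsto I_\delta(tu)\ \text{ increases on }[0,t_u]\text{ and decreases on }[t_u,\infty).
\end{equation}
Put $J_\delta(u)=\max_{t\ge0}I_\delta(tu)$. The functions $J$ on $X\setminus\{0\}$ and $J_\delta$ on $W\setminus\{0\}$ are continuous, because the maxima are attained in a locally uniformly bounded range of $t$. Also $J_\delta\downarrow J$ pointwise on $W\setminus\{0\}$ as $\delta\downarrow0$.

\begin{lemma}\label{approx}
For every $j$ and $\eps>0$ there is a compact symmetric polyhedron $A$, in a finite-dimensional subspace of $C_c^\infty(\Omega)$, such that $0\notin A$, $\ind A\ge j$, and $\max_AJ_\delta<c_j+\eps$ for all small $\delta$.
\end{lemma}

\begin{proof}
Take $A'$ admissible in \eqref{cj} with $\max_{A'}J<c_j+\eps$. By density and a partition of unity, there is a continuous map $P$ from $A'$ to a finite-dimensional subspace of $C_c^\infty(\Omega)$ with $\max_{A'}[P(u)-u]$ as small as we wish. Replacing $P(u)$ by $\frac12(P(u)-P(-u))$ makes it odd. We may thus assume that $0\notin P(A')$ and $J<c_j+\eps$ on $P(A')$. Let $A$ be a sufficiently small symmetric polyhedral neighbourhood of $P(A')$ in that subspace. Then $\ind A\ge j$, and $J_\delta\to J$ uniformly on $A$ by Dini's theorem.
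\end{proof}

\begin{lemma}\label{limit}
Let $\delta_n\to0$ and $u_n\in W$, with $I_{\delta_n}(u_n)\to c$ and $\|I'_{\delta_n}(u_n)\|_*\to0$. Assume one of the following:
\begin{enumerate}
\item[(1)] \eqref{C} holds and $I_{\delta_n}'(u_n)=0$ for all $n$;
\item[(2)] $c<c_*$;
\item[(3)] all $u_n$ lie in a closed ball of $X$ of radius $2\rho$, where $(4\rho)^p<S^{N/sp}$.
\end{enumerate}
Then a subsequence converges in $X$ to a point of $\K_c$.
\end{lemma}

\begin{proof}
By \eqref{bounded}, $\|u_n\|_{\delta_n}$ is bounded. Along a subsequence, $u_n\to u$ weakly in $X$, almost everywhere, and in $L^t$ for $t<p^*$. Then $\phi(Du_n)\to\phi(Du)$ weakly in $L^{p/(p-1)}(\nu)$, and $f(u_n)\to f(u)$ in $L^1$. For $v\in C_c^\infty(\Omega)$,
\[
\delta_n\int|\nabla u_n|^{p-1}|\nabla v|\le\delta_n^{1/p}\|u_n\|_{\delta_n}^{p-1}|\nabla v|_p\to0 .
\]
By density, $I'(u)=0$. By \eqref{AR}, $I(u)\ge0$.

We may assume that $|u_n-u|_{p^*}^{p^*}$ converges, say to $\ell$. Apply the Brezis--Lieb lemma \cite{BL} in $L^{p^*}$ and in $L^p(\nu)$, and use $I'_{\delta_n}(u_n)u_n\to0=I'(u)u$. This gives
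\[
[u_n-u]^p+\delta_n|\nabla u_n|_p^p\to\ell,\qquad c=I(u)+\frac sN\ell .
\]
It remains to show that $\ell=0$. The Sobolev inequality gives $\ell\ge S\ell^{p/p^*}$, so either $\ell=0$ or $\ell\ge S^{N/sp}$.

In case (1), $\ell=0$ by Theorem \ref{apriori} and dominated convergence. In case (2), $\frac sN\ell\le c<c_*$. In case (3), $u$ lies in the same ball, so $S\ell^{p/p^*}\le(4\rho)^p<S^{N/sp}$. In the last two cases $\ell<S^{N/sp}$, so again $\ell=0$.
\end{proof}

Distinct critical points of $I_\delta$ might merge as $\delta\to0$. To obtain multiplicity we therefore use a deformation whose energy drop is uniform in $\delta$.

\begin{proof}[Proof of Theorem \ref{general}(b)]
Let $c=c_j=c_l>0$ with $l\ge j$, and suppose that $\K_c$ is finite, possibly empty. We show that $\K_c\ne\emptyset$ and $l=j$. This proves both assertions.

Let $d(u)=\min_{w\in\K_c}[u-w]$, with $d\equiv\infty$ if $\K_c=\emptyset$. Choose $\rho>0$ such that $(4\rho)^p<S^{N/sp}$ and the closed balls in $X$ of radius $2\rho$ about the points of $\K_c$ are disjoint. Put $U=\{u\in W:d(u)\le2\rho\}$. The set $\K_c$ is symmetric and does not contain $0$. So $U$ admits an odd continuous map to $\{\pm1\}$, and $\ind U\le1$. If $\K_c=\emptyset$, then $\ind U=0$. It therefore suffices to prove that
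\begin{equation}\label{count}
l-j+1\le\ind U .
\end{equation}

\emph{The deformation.} There are $b,\eps_0,\delta_0>0$ such that, whenever $0<\delta\le\delta_0$ and $|I_\delta(u)-c|\le\eps_0$,
\begin{equation}\label{grad}
I'_\delta(u)\ne0\ \text{ if }d(u)\ge\rho/2,\qquad\|I_\delta'(u)\|_*\ge b\ \text{ if }\rho\le d(u)\le2\rho .
\end{equation}
Both statements follow by contradiction from Lemma \ref{limit}. The first uses case (1) or (2), and the second uses case (3).

Fix $\eps>0$ with $2\eps<\min\{\eps_0,c/2,b\rho/2\}$. By Lemma \ref{approx}, we can fix $\delta\le\delta_0$ and a compact symmetric set $A\subset W\setminus\{0\}$ with $\ind A\ge l$ and $J_\delta\le c+\eps$ on $A$. By \eqref{grad} and the Palais--Smale condition for $I_\delta$, there is $b_\delta>0$ such that $\|I'_\delta\|_*\ge b_\delta$ on
\[
Z=\{u\in W:|I_\delta(u)-c|\le\eps,\ d(u)\ge\rho\}.
\]
On $\{I'_\delta\ne0\}$ take an odd, locally Lipschitz pseudo-gradient field $Y$, with $\|Y(u)\|_\delta\le1$ and $I_\delta'(u)Y(u)\ge\frac12\|I_\delta'(u)\|_*$. Take an even, locally Lipschitz function $\chi:W\to[0,1]$ that equals $1$ on $Z$ and is supported in $\{|I_\delta-c|\le2\eps,\ d\ge\rho/2\}$.

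Fix $T>4\eps/b_\delta$, and let $\Theta$ be the time-$T$ map of the flow of $-\chi Y$. It is an odd homeomorphism of $W$ that fixes every point of $\{I_\delta\le c/2\}$. We claim that
\begin{equation}\label{deform}
I_\delta(u)\le c+\eps,\quad u\notin U\quad\Longrightarrow\quad I_\delta(\Theta(u))\le c-\eps .
\end{equation}
If not, the trajectory of $u$ stays in $\{|I_\delta-c|\le\eps\}$ up to time $T$. Its speed is at most $1$, and $[\,\cdot\,]\le\|\cdot\|_\delta$. To reach $\{d=\rho\}$ it would have to spend time at least $\rho$ in $\{\rho\le d\le2\rho\}$, and $I_\delta$ would drop by at least $b\rho/2>2\eps$. So it stays in $Z$. But then $I_\delta$ drops by at least $Tb_\delta/2>2\eps$. This contradiction proves \eqref{deform}.

\emph{The index count.} Choose $0<t_0<t_1$ such that $I_\delta(tu)\le c/2$ for all $u\in A$ and $t\in[0,t_0]\cup[t_1,\infty)$. Define $\varphi(u,t)=\Theta(tu)$ on $A\times[t_0,t_1]$, and let $\Sigma\subset W\setminus\{0\}$ be its image. Consider the compact symmetric sets
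\begin{align*}
Z_0&=\{v\in\Sigma:I_\delta(tv)\le c-\eps\text{ for all }0\le t\le1\},\\
Z_1&=\{v\in\Sigma:I_\delta(tv)\le c-\eps\text{ for all }t\ge1\},\\
U'&=\Sigma\cap\Theta(U).
\end{align*}
They cover $\Sigma$, by \eqref{deform} and \eqref{ray}. Also $\varphi(A,t_0)=t_0A\subset Z_0$ and $\varphi(A,t_1)=t_1A\subset Z_1$. Apply the piercing property to $Z_0\cup U'$ and $Z_1\cup U'$, and then use subadditivity:
\[
l\le\ind\big((Z_0\cap Z_1)\cup U'\big)\le\ind(Z_0\cap Z_1)+\ind U .
\]
On $Z_0\cap Z_1$ we have $J\le J_\delta\le c-\eps<c_j$. Hence $\ind(Z_0\cap Z_1)\le j-1$, which proves \eqref{count}.
\end{proof}

\section{The Weyl law}

Let $J^0$ and $e_j$ denote $J$ and $c_j$ in the case $\lambda=\mu=0$. By \eqref{max},
\[
J^0(u)=\frac sN\Big(\frac{[u]^p}{|u|^p_{p^*}}\Big)^{N/sp}.
\]
We set $J^0(0)=0$. The functional $J^0$ is invariant under translations and dilations, and every domain contains a translated and dilated copy of any bounded domain. Hence $e_j$, like $S$, does not depend on $\Omega$.

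\begin{lemma}\label{subadd}
We have $e_{j+l}\le e_j+e_l$ for all $j,l\ge1$, and $e_{N+1}\le2c_*$.
\end{lemma}

\begin{proof}
Let $u,v\in W^{s,p}(\R^N)$ vanish outside $B_1$, and let $v_z=v(\cdot-z)$ with $|z|\ge4$. Then
\begin{align*}
[u+v_z]^p-[u]^p-[v]^p&=2\iint_{B_1\times B_1(z)}\big(|u(x)-v_z(y)|^p-|u(x)|^p-|v_z(y)|^p\big)\,d\nu\\
&\le C|z|^{-N-sp}\big([u]^p+[v]^p\big).
\end{align*}
Also $|u+v_z|_{p^*}^{p^*}=|u|_{p^*}^{p^*}+|v|_{p^*}^{p^*}$. The maximum of a sum is at most the sum of the maxima, so \eqref{max} gives
\begin{equation}\label{glue}
J^0(u+v_z)\le\big(1+C|z|^{-N-sp}\big)^{N/sp}\big(J^0(u)+J^0(v)\big).
\end{equation}

For finite complexes $A,B$ with free involutions, the join satisfies
\[
\ind(A*B)\ge\ind A+\ind B;
\]
see \cite[Proposition 4.2]{Ma}. We recall the reason. Let $\iota$ denote the involution. By the Gysin sequence, $\ind A\ge j$ exactly when there are mod $2$ chains $\sigma_0,\dots,\sigma_{j-1}$ in $A$ such that $\sigma_0$ consists of an odd number of points and $\partial\sigma_i=(1+\iota)\sigma_{i-1}$. Let $\sigma_0',\dots,\sigma'_{l-1}$ be such chains in $B$, and put $w=(1+\iota)\sigma_{j-1}$. Then $\sigma_0,\dots,\sigma_{j-1},w*\sigma_0',\dots,w*\sigma'_{l-1}$ are such chains in $A*B$.

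Now take polyhedra $A$ and $B$ from Lemma \ref{approx} for $e_j$ and $e_l$, with the domain $B_1$. The set
\[
\{(1-t)u+tv_z:u\in A,\ v\in B,\ 0\le t\le1\}
\]
is an odd continuous image of $A*B$ and does not contain $0$. So its index is at least $j+l$, and it is admissible for $e_{j+l}$ on a large ball. Apply \eqref{glue}, and let $|z|\to\infty$ and $\eps\to0$. This gives $e_{j+l}\le e_j+e_l$.

For the second claim we use a two-bump family, as in the local case \cite{CW}. Choose $w\ne0$ vanishing outside $B_1$, with $J^0(w)\le c_*+\eps$. On the boundary of $\{(\xi,t)\in\R^N\times\R:|\xi|\le1,\ |t|\le1\}$, which has index $N+1$, consider the odd map
\[
(\xi,t)\mapsto(1+t)\,w(\cdot-R\xi)-(1-t)\,w(\cdot+R\xi).
\]
At each point either $|\xi|=1$ or one of the two terms vanishes. So for large $R$ the map does not vanish, and \eqref{glue} gives $J^0\le2c_*+3\eps$ on its image.
\end{proof}

The next proof uses the thresholding idea of nonlinear wavelet approximation \cite{DJP}.

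\begin{lemma}\label{lower}
There is $C=C(N,s,p)$ such that $j\le Ce_j$ for all $j$.
\end{lemma}

\begin{proof}
For a dyadic cube $Q\subset\R^N$, let $\widehat Q$ be its parent and $u_Q$ the mean of $u$ on $Q$. Put
\[
a_Q(u)=|Q|^{1/p^*}(u_Q-u_{\widehat Q}).
\]
By telescoping and Lebesgue's differentiation theorem, $u=\sum_Qa_Q(u)|Q|^{-1/p^*}\mathbf 1_Q$ almost everywhere.

If $Q$ has side $\ell_Q$, Jensen's inequality gives $|a_Q(u)|^p\le\ell_Q^{-N-sp}\iint_{Q\times\widehat Q}|Du|^p\,dx\,dy$. A pair $(x,y)$ lies in $Q\times\widehat Q$ for at most one $Q$ of each size, and only if $\ell_Q\ge|x-y|/(2\sqrt N)$. Summing a geometric series gives
\begin{equation}\label{haar}
\sum_Q|a_Q(u)|^p\le C[u]^p .
\end{equation}
For a finite family $\mathcal F$ of dyadic cubes, the sum $\sum_{Q\in\mathcal F}|Q|^{-1/p^*}\mathbf 1_Q(x)$ is at most a constant times its largest term. Therefore
\begin{equation}\label{family}
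\Big|\sum_{Q\in\mathcal F}|Q|^{-1/p^*}\mathbf 1_Q\Big|_{p^*}^{p^*}\le C\int\sum_{Q\in\mathcal F}|Q|^{-1}\mathbf 1_Q=C\,\#\mathcal F .
\end{equation}

Let $[u]=1$ and $a=\max_Q|a_Q(u)|>0$. By \eqref{haar}, at most $C(2^{-m}a)^{-p}$ cubes satisfy $2^{-m-1}a<|a_Q(u)|\le2^{-m}a$. By \eqref{family},
\[
|u|_{p^*}\le C\sum_{m\ge0}(2^{-m}a)^{1-p/p^*}\le Ca^{sp/N}.
\]
Equivalently, $a^{-p}\le C_1J^0(u)$ for some $C_1=C_1(N,s,p)$.

Now let $A$ be admissible for $e_j$, and put $E=\max_AJ^0$. By radial projection we may assume that $[u]=1$ on $A$. Put $t=\frac12(C_1E)^{-1/p}$ and
\[
\tilde a_Q(u)=\sgn(a_Q(u))\,(|a_Q(u)|-t)_+ .
\]
For each $u\in A$, at least one $\tilde a_Q(u)$ is nonzero. By \eqref{haar}, there is an integer $n\le CE$ such that, for each $u\in A$, at most $n$ of them are nonzero.

Assign distinct numbers $z_Q\in(0,1)$ to the dyadic cubes, and consider
\[
A\to\R^n,\qquad u\mapsto\sum_Q\tilde a_Q(u)\,(1,z_Q,\dots,z_Q^{n-1}).
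\]
This map is odd. It is Lipschitz by \eqref{haar}, since the difference of two values involves at most $2n$ cubes. It never vanishes, since Vandermonde matrices with distinct nodes are invertible. Hence $j\le\ind A\le n\le CE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(c)]
By Lemma \ref{subadd} and Fekete's lemma, $e_j/j\to\alpha:=\inf_je_j/j$, and $\alpha\le2c_*/(N+1)$. By Lemma \ref{lower}, $\alpha>0$.

For $0<\eps<1$ there is $C_\eps$ such that $\big|F(t)-|t|^{p^*}/p^*\big|\le\eps|t|^{p^*}/p^*+C_\eps$ for all $t$. By \eqref{max},
\[
(1+\eps)^{-(N-sp)/sp}e_j-C_\eps|\Omega|\le c_j\le(1-\eps)^{-(N-sp)/sp}e_j+C_\eps|\Omega| .
\]
Divide by $j$, let $j\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\mu=0$ and \eqref{C} holds. By Theorem \ref{general}(a) and (b), each $c_j$ with $\lambda_j>\lambda$ is a positive critical value, and a repeated value carries infinitely many solutions. So we can choose distinct pairs $\pm u_j^\lambda\in\K_{c_j}$. The energy bounds in (i), and statement (ii), are parts (a) and (c) of that theorem.

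As $\lambda\nearrow\lambda_j$ we have $c_j\to0$. By \eqref{AR}, $|u_j^\lambda|_{p^*}\to0$. Hence $[u_j^\lambda]^p=\lambda|u_j^\lambda|_p^p+|u_j^\lambda|_{p^*}^{p^*}\to0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBD} M. Bhakta, N. Biswas, P. Das, \emph{Brezis--Nirenberg problems for mixed local-nonlocal operators with superlinear perturbations: compactness and applications}, arXiv:2605.25157.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).

\bibitem{CPY} D. Cao, S. Peng, S. Yan, \emph{Infinitely many solutions for $p$-Laplacian equation involving critical Sobolev growth}, J. Funct. Anal. 262 (2012).

\bibitem{CS} W. Choi, J. Seok, \emph{Infinitely many solutions for semilinear nonlocal elliptic equations under noncompact settings}, arXiv:1404.1132.

\bibitem{CW} M. Clapp, T. Weth, \emph{Multiple solutions for the Brezis--Nirenberg problem}, Adv. Differential Equations 10 (2005).

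\bibitem{DS} G. Devillanova, S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations 7 (2002).

\bibitem{DJP} R. DeVore, B. Jawerth, V. Popov, \emph{Compression of wavelet decompositions}, Amer. J. Math. 114 (1992).

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012).

\bibitem{DFW} S. M. Djitte, M. M. Fall, T. Weth, \emph{A generalized fractional Pohozaev identity and applications}, Adv. Calc. Var. 17 (2024).

\bibitem{FR} E. Fadell, P. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978).

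\bibitem{FSV} A. Fiscella, R. Servadei, E. Valdinoci, \emph{Density properties for fractional Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. 40 (2015).

\bibitem{LST} L. Li, J. Sun, S. Tersian, \emph{Infinitely many sign-changing solutions for the Br\'ezis--Nirenberg problem involving the fractional Laplacian}, Fract. Calc. Appl. Anal. 20 (2017).

\bibitem{LMN} Y. Liokumovich, F. C. Marques, A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018).

\bibitem{Ma} L. Mazurowski, \emph{A Weyl law for the $p$-Laplacian}, arXiv:1910.11855.

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina, Y. Yang, \emph{The Brezis--Nirenberg problem for the fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1508.00700.

\bibitem{Or} A. Ortega, \emph{Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian}, arXiv:2611.27394.

\bibitem{PSY} K. Perera, M. Squassina, Y. Yang, \emph{Bifurcation and multiplicity results for critical fractional $p$-Laplacian problems}, Math. Nachr. 289 (2016); arXiv:1407.8061.

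\bibitem{YYY} S. Yan, J. Yang, X. Yu, \emph{Equations involving fractional Laplacian operator: compactness and application}, J. Funct. Anal. 269 (2015); arXiv:1503.00788.

\bibitem{We} \emph{A Weyl law for conformal eigenvalues and Cwikel--Lieb--Rozenblum inequalities on manifolds}, preprint, arXiv:2612.12858.

\end{thebibliography}

\end{document}
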